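\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\drs}{\Delta_{\rho|\sigma}}
\newcommand{\osig}{\Omega_\sigma}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title{An optimal Ke Li lemma and third-order asymptotics for quantum hypothesis testing in general von Neumann algebras}
\author{Claude}
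\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ke Li's lemma bounds the two errors of a quantum test by $\epsilon$ and $\nu((\epsilon,\infty))$, where $\nu$ is the spectral measure of the relative modular operator. We improve it in two ways, in every von Neumann algebra. First, for a possibly randomized test, the second bound can be lowered to $\int(1-\epsilon/t)_+\,\d\nu(t)$, and this integrand is the smallest possible. Second, for $n$ copies, the errors of the quantum Neyman--Pearson test agree with those of the classical likelihood ratio test built from $\nu$, up to $C/\sqrt n$ times the Chernoff bound. In particular the bound $\epsilon$ becomes $C\epsilon/\sqrt n$, at the price of an additive $C/\sqrt n$ in the other error. It follows that the third-order term in the quantum Stein lemma is $\frac12\log n$, as in the commutative case. To our knowledge this is new even for matrix algebras.
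\end{abstract}

\section{Introduction}

Suppose that a quantum system, described by a von Neumann algebra $\M$, is in one of two normal states $\rho$ and $\sigma$. A procedure for deciding between them is described by a \emph{test}, that is, an element $T\in\M$ with $0\le T\le1$ which represents the decision ``$\sigma$''. Its two error probabilities are
\[
\alpha(T)=\rho(T),\qquad \beta(T)=\sigma(1-T).
\]
One would like to read the achievable errors from the spectral measure $\nu$ of the relative modular operator $\drs$ in the vector $\osig$. For density matrices with eigenvalues $\lambda_x$, $\mu_y$ and eigenvectors $a_x$, $b_y$, this measure is $\sum_{x,y}\mu_y|\langle a_x,b_y\rangle|^2\delta_{\lambda_x/\mu_y}$, the law of the likelihood ratio of the Nussbaum--Szko\l a distributions \cite{NS}. When $\M$ is commutative, the likelihood ratio test with threshold $\epsilon>0$ has errors
\begin{equation}\label{eq_classical}
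\alpha^\cl(\epsilon)=\int_{[0,\epsilon]}t\,\d\nu(t),\qquad \beta^\cl(\epsilon)=\nu((\epsilon,\infty)).
\end{equation}
We use \eqref{eq_classical} as a definition in the general case. Ke Li's lemma says that some projection $T$ satisfies
\begin{equation}\label{eq_keli}
\alpha(T)\le\epsilon,\qquad\beta(T)\le\nu((\epsilon,\infty)).
\end{equation}
It was proved for matrices in \cite{Li}, stated in modular terms in \cite{DPR}, and extended to all von Neumann algebras by Pautrat and Wang \cite[Theorem 1]{PW}.

The main application of \eqref{eq_keli} concerns $n$ copies of the system. Let $\alpha_n^*(\delta)$ be the least value of $\rho^{\otimes n}(T)$ among tests with $\sigma^{\otimes n}(1-T)\le\delta$. Let $D$ and $V$ be the mean and variance of $-\log t$ under $\nu$, so that $D$ is the relative entropy of $\sigma$ with respect to $\rho$. With $\Phi$ the standard normal distribution function, write
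\begin{equation}\label{eq_expansion}
-\log\alpha^*_n(\delta)=nD+\sqrt{nV}\,\Phi^{-1}(\delta)+r_n .
\end{equation}
For commuting states, Strassen \cite{Strassen} showed that $r_n=\frac12\log n+O(1)$. For noncommuting states one knows that $r_n=O(\log n)$ \cite{Li,TH,PW}. The lower bound obtained from \eqref{eq_keli} is only $r_n\ge-O(1)$, because $\epsilon$ is about $\sqrt n$ times larger than $\alpha^\cl(\epsilon)$ in this regime.

The closest later work is that of Cheng and Liu \cite{CL}, for trace-class densities. They prove that the optimal Bayesian error is at most twice its classical counterpart. More generally, if $(\alpha,\beta)$ is achievable for the Nussbaum--Szko\l a distributions and $0<\theta<1$, then $(\alpha/(1-\theta),\beta/\theta)$ is achievable for the quantum states. To use this in \eqref{eq_expansion} one takes $1-\theta=n^{-1/2}$, and the factor $\sqrt n$ is lost again. This is how Lizarribar-Carrillo, Vazquez-Vilar and Koch \cite[proof of Corollary 1]{LVK} arrive at $-O(1)\le r_n\le\log n+O(1)$ in finite dimension. For general von Neumann algebras, integral formulas and modular bounds for the Bayesian error were recently obtained in \cite{CFLS}.

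\smallskip
We prove three results. Theorem~\ref{theo_oneshot} gives a test with
\[
\alpha(T)\le\epsilon,\qquad\beta(T)\le\int(1-\epsilon/t)_+\,\d\nu(t),
\]
and shows that no smaller integrand will do. Theorem~\ref{theo_copies}, our main result, compares the Neyman--Pearson test for $n$ copies with \eqref{eq_classical} at every threshold. For distinct faithful states it needs no further assumption, and it contains the bounds
\[
\alpha(T)\le\frac{C\epsilon}{\sqrt n},\qquad\beta(T)\le\nu_n((\epsilon,\infty))+\frac C{\sqrt n},
\]
where $\nu_n$ is the measure associated with $\rho^{\otimes n}$ and $\sigma^{\otimes n}$. Theorem~\ref{theo_third} deduces that $r_n=\frac12\log n+O(1)$ whenever $V>0$ and $\log t$ has a finite third moment.

The first result comes from a modification of Li's Gram--Schmidt construction. The second uses a different idea. The errors of a projection $X$ are the quadratic expressions $\rho(XX^*)$ and $\sigma((1-X)^*(1-X))$. Minimizing a combination of these over \emph{all} $X\in\M$ gives an explicit function of $\nu$. Minimizing over \emph{self-adjoint} $X$ gives, with enough accuracy, the optimal error. The gap between the two minima, as a function of the logarithm of the threshold, has an integral bounded independently of $n$. We show that it also satisfies a convolution inequality under tensor products. This forces it to spread over a range of width $\sqrt n$, so that it is pointwise $O(1/\sqrt n)$.

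\smallskip
Section~\ref{sec_modular} collects the modular theory that we need and extends two known inequalities to general algebras. Section~\ref{sec_results} contains Theorems~\ref{theo_oneshot} and~\ref{theo_copies} and their proofs. Section~\ref{sec_applications} derives the third-order expansion and compares the various bounds.

\section{Modular theory and Haagerup's reduction}\label{sec_modular}

By a \emph{pair} we mean two normal positive functionals $(\rho,\sigma)$ on a von Neumann algebra $\M$. In a standard representation, let $\osig$ be the vector of the natural cone representing $\sigma$, and let $\drs$ be Araki's relative modular operator \cite{Araki}. For faithful functionals it is defined by the polar decomposition $\mathrm J\drs^{1/2}$ of the closure of $X\osig\mapsto X^*\Omega_\rho$. The measure $\nu(S)=\langle\osig,\ind_S(\drs)\osig\rangle$ on $[0,\infty)$ has mass $\sigma(1)$, and $\int t\,\d\nu\le\rho(1)$ with equality if $\sigma$ is faithful. For $\gamma>0$, $0<s<1$ and $X\in\M$, put
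\begin{gather*}
c_\gamma(X)=\gamma\rho(XX^*)+\sigma\big((1-X)^*(1-X)\big),\\
p(\gamma)=\int\frac{\gamma t}{1+\gamma t}\,\d\nu(t),\qquad Q_s=\int t^s\,\d\nu(t).
\end{gather*}
The function $p$ and the mass $\sigma(1)$ determine $\nu$, by uniqueness for Stieltjes transforms. We use the following standard facts; see \cite{Araki,Kosaki86,Hiai}.
\begin{itemize}
\item[(F1)] Kosaki's variational formula: $p(\gamma)=\inf_{X\in\M}c_\gamma(X)$.
\item[(F2)] The measure associated with $(\rho_1\otimes\rho_2,\sigma_1\otimes\sigma_2)$ is the image of the product of the two measures under $(t,t')\mapsto tt'$.
\item[(F3)] Suppose that $\tau$ is a faithful normal tracial state and that $\rho=\tau(A\,\cdot)$ and $\sigma=\tau(B\,\cdot)$ are faithful. Then $\int f\,\d\nu=\iint\mu f(\lambda/\mu)\,\d\theta(\lambda,\mu)$, where $\theta$ is the probability measure on $(0,\infty)^2$ with $\theta(S\times S')=\tau(\ind_S(A)\ind_{S'}(B))$.
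\end{itemize}

The quantum and classical Bayesian errors are
\[
E(\gamma)=\min_{0\le T\le1}\big(\gamma\alpha(T)+\beta(T)\big),\qquad E^\cl(\gamma)=\int\min(1,\gamma t)\,\d\nu(t).
\]
They coincide if $\M$ is commutative. The minimum is attained by the \emph{Neyman--Pearson test}, the support projection of $(\sigma-\gamma\rho)_+$ \cite{JOPS}. We also need
\[
\tilde p(\gamma)=\inf_{X=X^*}c_\gamma(X),
\]
a quantity of the kind that appears in variational formulas for measured divergences \cite{BFT}. Since $T^2\le T$ for every test, (F1) gives
\begin{equation}\label{eq_order}
p\le\tilde p\le E .
\end{equation}
The substitution $X\mapsto1-X^*$ shows that exchanging $\rho$ and $\sigma$ replaces $p(\gamma)$ by $\gamma p(1/\gamma)$ and $E(\gamma)$ by $\gamma E(1/\gamma)$. On $(0,\infty)$ it therefore replaces $\nu$ by the image of $t\,\d\nu(t)$ under $t\mapsto1/t$.

\smallskip
We say that a pair is a \emph{limit} of pairs $(\rho_j,\sigma_j)$, possibly on other algebras, if $\rho_j(1)\to\rho(1)$, $\sigma_j(1)\to\sigma(1)$ and, in the obvious notation,
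\[
p_j(\gamma)\to p(\gamma),\qquad\liminf_jE_j(\gamma)\ge E(\gamma)\qquad\text{for all }\gamma>0.
\]
The corresponding measures have bounded first moments, and their only possible weak limit point is $\nu$. Hence they converge weakly to $\nu$, and their moments $Q_s$ converge as well.

Call a pair \emph{elementary} if it is as in (F3), with $A$ and $B$ invertible elements of $\M$ with finite spectrum. Call it \emph{dominated} if it is faithful and $\eta\rho\le\sigma\le\eta^{-1}\rho$ for some $\eta>0$.

\begin{lemm}\label{lemm_reduction}
A class of pairs which contains the elementary pairs and is closed under limits contains all pairs.
\end{lemm}

\begin{proof}
Consider first a pair as in (F3). Choose Borel functions $\psi_j:(0,\infty)\to(0,\infty)$ with finitely many values, such that $\psi_j(x)\to x$ and $\psi_j(x)\le x+1$. The densities $\psi_j(A)$ and $\psi_j(B)$ define elementary pairs. They converge to $A$ and $B$ in $\mathrm L^1(\tau)$, so $E_j\to E$. By (F3) and dominated convergence, $p_j\to p$.

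Consider next a faithful pair on any $\M$. By Haagerup's reduction theorem \cite[Theorem 2.1]{HJX}, there are a von Neumann algebra $\R\supset\M$, a faithful normal conditional expectation $\cE:\R\to\M$, and an increasing sequence of unital subalgebras $\R_j\subset\R$ with weakly dense union, each having a faithful normal tracial state. Restrict $\rho\circ\cE$ and $\sigma\circ\cE$ to $\R_j$; this gives a pair as in (F3). Since $\cE$ maps tests to tests, $E_j\ge E$. By (F1) and the Kadison--Schwarz inequality, $p_j\ge p$. By Kaplansky's theorem each $X\in\M$ is the strong$^*$ limit of a bounded net in $\bigcup_j\R_j$, so (F1) shows that $p_j$ decreases to $p$.

Finally consider any nonzero pair. Compressing $\M$ by the support of $\rho+\sigma$ changes neither $E$ nor $p$, again by Kadison--Schwarz. After this compression, the pairs
\begin{equation}\label{eq_perturb}
\rho_\eta=(1-\eta)\rho+\eta\sigma,\qquad\sigma_\eta=(1-\eta)\sigma+\eta\rho,\qquad0<\eta<1/2,
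\end{equation}
are dominated, hence faithful. They converge in norm as $\eta\to0$, so $E_\eta\to E$. By (F1) we have $\limsup p_\eta\le p$ and $p_\eta\ge(1-\eta)p$, so $p_\eta\to p$. The zero pair is a limit of scalar pairs.
\end{proof}

The first inequality below is due to Cheng and Liu \cite{CL} for trace-class densities. The second is due to Beigi, Hirche and Tomamichel \cite{BHT} for matrices. The operators $Y_\kappa$ in its proof are familiar from that line of work, and are combined with Haagerup's reduction in \cite{CFLS}. We include proofs because we need both inequalities in general.

\begin{lemm}\label{lemm_known}
For every pair and $0<s<1$,
\[
E\le2p\qquad\text{and}\qquad\int_0^\infty\gamma^{-s}E(\gamma)\,\frac{\d\gamma}\gamma\le\frac{Q_s}{s(1-s)} .
\]
\end{lemm}

\begin{proof}
Let $X\in\M$ and $Y=1-X$. Both $S=X^*X+Y^*Y$ and $S'=XX^*+YY^*$ are at least $1/2$. The kernel of $(\xi,\zeta)\mapsto Y\xi-X\zeta$ is the range of $\xi\mapsto(X\xi,Y\xi)$: indeed $XY=YX$, and $Y\xi=X\zeta$ implies $(\xi,\zeta)=(X(\xi+\zeta),Y(\xi+\zeta))$. The upper left entry of the projection onto this subspace can thus be written in two ways:
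\[
T:=XS^{-1}X^*=1-Y^*S'^{-1}Y .
\]
So $T$ is a test with $T\le2XX^*$ and $1-T\le2Y^*Y$. Hence $E(\gamma)\le2c_\gamma(X)$, which proves the first inequality.

The second inequality passes to limits by Fatou's lemma, so we may assume that the pair is elementary. For self-adjoint $H\in\M$ put $N(H)=\tau(\ind_{(0,\infty)}(H))$. This is the largest trace of a projection $P$ such that $\langle\xi,H\xi\rangle>0$ for all nonzero $\xi$ in the range of $P$, because such a $P$ satisfies $P\wedge\ind_{(-\infty,0]}(H)=0$. Therefore $N$ is nondecreasing, and $N(Z^*HZ)=N(H)$ for invertible $Z\in\M$. For $\kappa>0$ let $Y_\kappa=(A+\kappa)^{-1/2}B(A+\kappa)^{-1/2}$. Then
\[
N(Y_\kappa-\gamma)=N(B-\gamma A-\gamma\kappa)\le N(B/\kappa-\gamma),
\]
and
\[
\int_0^\infty\big(N(B/\kappa-\gamma)-N(Y_\kappa-\gamma)\big)\,\d\kappa=\frac{\tau(B)-\tau((B-\gamma A)_+)}\gamma=\frac{E(\gamma)}\gamma .
\]
Multiply by $(1-s)\gamma^{-s}$ and integrate in $\gamma$. By Tonelli's theorem,
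\[
(1-s)\int_0^\infty\gamma^{-s}E(\gamma)\,\frac{\d\gamma}\gamma=\int_0^\infty\big(\kappa^{s-1}\tau(B^{1-s})-\tau(Y_\kappa^{1-s})\big)\,\d\kappa .
\]
The Araki--Lieb--Thirring inequality \cite{Kosaki92} states that $\tau((H^{1/2}BH^{1/2})^r)\ge\tau(H^rB^r)$ for $H,B\ge0$ and $0<r\le1$. It gives $\tau(Y_\kappa^{1-s})\ge\tau((A+\kappa)^{s-1}B^{1-s})$. Since $\int_0^\infty(\kappa^{s-1}-(\lambda+\kappa)^{s-1})\,\d\kappa=\lambda^s/s$, the last integral is at most $\tau(A^sB^{1-s})/s=Q_s/s$.
\end{proof}

\section{Our results and their proofs}\label{sec_results}

Ke Li's lemma does not depend on the normalization of $\rho$, and we state our first result in the same generality. The function $(1-\epsilon/t)_+$ is understood to vanish at $t=0$.

\begin{theo}\label{theo_oneshot}
Let $\sigma$ be a normal state and $\rho$ a normal positive functional on a von Neumann algebra $\M$. For every $\epsilon>0$ there is a test $T\in\M$ with
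\[
\alpha(T)\le\epsilon,\qquad\beta(T)\le\int(1-\epsilon/t)_+\,\d\nu(t).
\]
If $\M$ has no minimal projection, $T$ can be chosen to be a projection. Any Borel function which can replace $(1-\epsilon/t)_+$ for all $\M$, $\rho$, $\sigma$ is pointwise at least $(1-\epsilon/t)_+$.
\end{theo}

In the second result, a subscript $n$ refers to the pair $(\rho^{\otimes n},\sigma^{\otimes n})$, while $\nu$ and $Q_s$ refer to one copy.

\begin{theo}\label{theo_copies}
Let $\rho$, $\sigma$ be normal states on a von Neumann algebra $\M$, such that the support of $\nu$ contains at least two points of $(0,\infty)$. There is a constant $C$ with the following property. Let $n\ge1$ and $\epsilon>0$, and let $T\in\M^{\otimes n}$ be any test minimizing $\alpha+\epsilon\beta$, for instance the Neyman--Pearson projection. Then
\begin{equation}\label{eq_main}
\frac1\epsilon\,\big|\alpha(T)-\alpha_n^\cl(\epsilon)\big|+\big|\beta(T)-\beta_n^\cl(\epsilon)\big|\le\frac C{\sqrt n}\,\inf_{0<s<1}\epsilon^{-s}Q_s^n .
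\end{equation}
Moreover,
\begin{equation}\label{eq_main2}
\alpha(T)\le\frac{C\epsilon}{\sqrt n},\qquad\big|\beta(T)-\nu_n((\epsilon,\infty))\big|\le\frac C{\sqrt n}.
\end{equation}
\end{theo}

\begin{rema}
The assumption holds for any two distinct faithful states. Indeed $\nu$ then lives on $(0,\infty)$ and has mean $1$. If it were a point mass, we would have $\drs\osig=\osig$, hence $\Omega_\rho=\mathrm J\osig=\osig$.
\end{rema}

\subsection{Proof of Theorem~\ref{theo_oneshot}}

Consider an elementary pair, with $\sigma$ not necessarily normalized. Write $B=\sum_{j=1}^k\mu_jF_j$ with spectral projections $F_j$ and $\mu_1<\dots<\mu_k$. The operators
\[
G_j=\min(1,\epsilon\mu_jA^{-1})
\]
satisfy $0\le G_1\le\dots\le G_k\le1$. Starting from $T_0=0$, define
\[
R_j=G_j-T_{j-1},\qquad T_j=T_{j-1}+R_j^{1/2}P_jR_j^{1/2},
\]
where $P_j$ is the range projection of $R_j^{1/2}F_j$. If $R_j\ge0$, then $T_{j-1}\le T_j\le T_{j-1}+R_j=G_j$, and so $R_{j+1}\ge0$. The induction is thus well defined, and $T=T_k$ is a test. (With $\ind_{[0,\epsilon\mu_j]}(A)$ in place of $G_j$, it produces Ke Li's projection.)

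Since $P_jR_j^{1/2}F_j=R_j^{1/2}F_j$, we have $T_jF_j=G_jF_j$. By (F3),
\[
\sigma(T)\ge\sum_j\mu_j\tau(T_jF_j)=\sum_j\mu_j\tau(G_jF_j)=\int\min(1,\epsilon/t)\,\d\nu(t).
\]
The projection $P_j$ is equivalent to a subprojection of $F_j$, so $\tau(P_j)\le\tau(F_j)$. Also
\[
\|R_j^{1/2}AR_j^{1/2}\|=\|A^{1/2}R_jA^{1/2}\|\le\|A^{1/2}G_jA^{1/2}\|\le\epsilon\mu_j .
\]
Consequently
\[
\rho(T)=\sum_j\tau\big(P_jR_j^{1/2}AR_j^{1/2}\big)\le\sum_j\epsilon\mu_j\tau(F_j)=\epsilon\,\sigma(1).
\]
We have shown that elementary pairs satisfy
\begin{equation}\label{eq_dual}
E(\gamma)\le\gamma\epsilon\,\sigma(1)+\int(1-\epsilon/t)_+\,\d\nu(t)\qquad\text{for all }\gamma>0 .
\end{equation}
This property passes to limits, so it holds for all pairs by Lemma~\ref{lemm_reduction}.

Now let $\sigma(1)=1$ and call $b$ the integral in \eqref{eq_dual}. The set of points $(\alpha(T),\beta(T))$ is convex and compact. If it missed $(-\infty,\epsilon]\times(-\infty,b]$, a linear form with nonnegative coefficients would separate the two sets strictly. By compactness both coefficients could be taken positive, contradicting \eqref{eq_dual}. This gives the required test.

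Suppose that $\M$ has no minimal projection. Take an extreme point $T$ of the $\sigma$-weakly compact convex set of tests with the same two errors. If $T$ is not a projection, it has a nonzero spectral projection $P$ for some interval $[\eta,1-\eta]$ with $\eta>0$. The algebra $P\M P$ is infinite-dimensional, so it contains a self-adjoint $S\ne0$ with $\|S\|\le\eta$ and $\rho(S)=\sigma(S)=0$. Then $T\pm S$ are tests with the same errors, a contradiction.

For the last assertion take $\M=\cc$ and $\rho=t\sigma$. Then $\nu=\delta_t$, and $\alpha(T)\le\epsilon$ forces $\beta(T)\ge(1-\epsilon/t)_+$. \qed

\subsection{Proof of Theorem~\ref{theo_copies}}

We first show that $\tilde p$ controls $E$.

\begin{lemm}\label{lemm_rounding}
For every pair and $\gamma>0$,
\[
|E(\gamma)-E^\cl(\gamma)|\le4\big(\tilde p(\gamma)-p(\gamma)\big)+3\big(p(\gamma)-p(\gamma/2)\big).
\]
\end{lemm}

\begin{proof}
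For $y\ge0$ we have
\[
\frac y{1+y}\le\min(1,y)\le\frac{4y}{1+y}-\frac{3y}{2+y}=\frac{y(5+y)}{(1+y)(2+y)} ;
\]
the second inequality reduces to $(y+3)(y-1)\le0$ for $y\le1$, and to $2y\ge2$ for $y\ge1$. Hence
\begin{equation}\label{eq_scalar}
p(\gamma)\le E^\cl(\gamma)\le4p(\gamma)-3p(\gamma/2).
\end{equation}
Let $X\in\M$ be self-adjoint, and restrict the pair to the commutative von Neumann algebra generated by $X$ and $1$. Denote by $E_X$ and $p_X$ the functions associated with this restriction. By (F1), $p_X(\gamma)\le c_\gamma(X)$ and $p_X\ge p$. Applying \eqref{eq_scalar} to the restriction gives
\[
E(\gamma)\le E_X(\gamma)\le4p_X(\gamma)-3p_X(\gamma/2)\le4c_\gamma(X)-3p(\gamma/2).
\]
Take the infimum over $X$. With \eqref{eq_order} and \eqref{eq_scalar}, this shows that both $E(\gamma)$ and $E^\cl(\gamma)$ lie between $p(\gamma)$ and $4\tilde p(\gamma)-3p(\gamma/2)$.
\end{proof}

The next lemma is the key step. It describes the behaviour of $\tilde p$ under tensor products.

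\begin{lemm}\label{lemm_tensor}
To each dominated pair of states one can associate a probability measure $\tilde\nu$ on $(0,\infty)$ such that $\tilde p(\gamma)=\int\frac{\gamma t}{1+\gamma t}\,\d\tilde\nu(t)$. If two such pairs have measures $\tilde\nu_1$ and $\tilde\nu_2$, then the functions $p$ and $\tilde p$ of their tensor product satisfy
\[
\tilde p(\gamma)+p(\gamma)\le2\iint\frac{\gamma tt'}{1+\gamma tt'}\,\d\tilde\nu_1(t)\,\d\tilde\nu_2(t').
\]
\end{lemm}

\begin{proof}
Let $\K$ be the \emph{real} Hilbert space obtained by completing the self-adjoint part of $\M$ for the scalar product $(X|Y)=\re\sigma(XY)$. By domination there is a bounded, positive, invertible operator $\Lambda$ on $\K$ with $(X|\Lambda Y)=\re\rho(XY)$. Then
\[
\tilde p(\gamma)=\inf_{z\in\K}\big(\|1-z\|^2+\gamma(z|\Lambda z)\big)=\big(1\big|\gamma\Lambda(1+\gamma\Lambda)^{-1}1\big),
\]
the infimum being attained at $z=(1+\gamma\Lambda)^{-1}1$. We take for $\tilde\nu$ the spectral measure of $\Lambda$ in the unit vector $1$.

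Given two pairs, on $\M_1$ and $\M_2$, consider on the real Hilbert tensor product $\K_1\otimes\K_2$ the continuous function
\[
h(z)=\|1\otimes1-z\|^2+\gamma\big(z\big|(\Lambda_1\otimes\Lambda_2)z\big).
\]
By the same computation, its infimum is the double integral in the statement. This infimum may be taken over finite sums $z=\sum_iX_i\otimes Y_i$ with self-adjoint $X_i\in\M_1$ and $Y_i\in\M_2$, since these are dense.

Such a sum defines a self-adjoint element $Z$ of $\M_1\otimes\M_2$. It also defines a self-adjoint element $Z'$ of $\M_1\otimes\M_2^{\mathrm{op}}$, where $\M_2^{\mathrm{op}}$ is $\M_2$ with the reversed product. For any normal states $\omega_1$ and $\omega_2$,
\begin{align*}
(\omega_1\otimes\omega_2)(Z^2)+(\omega_1\otimes\omega_2)(Z'^2)&=\sum_{i,j}\omega_1(X_iX_j)\,\omega_2(Y_iY_j+Y_jY_i)\\
&=2\sum_{i,j}\re\omega_1(X_iX_j)\,\re\omega_2(Y_iY_j),
\end{align*}
where the second equality follows by symmetrizing in $i,j$. Apply this to $z$ with the states $\rho_1,\rho_2$, and to $1\otimes1-z$ with the states $\sigma_1,\sigma_2$. We obtain
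\[
c_\gamma(Z)+c_\gamma(Z')=2h(z),
\]
each term on the left being computed in its own algebra.

By definition $c_\gamma(Z)\ge\tilde p(\gamma)$. Next, $c_\gamma(Y)$ computed in $\M_2^{\mathrm{op}}$ equals $c_\gamma(Y^*)$ computed in $\M_2$. By (F1), the pair $(\rho_2,\sigma_2)$ therefore has the same measure $\nu$ on both algebras. By (F2), the product pair has the same function $p$ on $\M_1\otimes\M_2^{\mathrm{op}}$ as on $\M_1\otimes\M_2$. Thus $c_\gamma(Z')\ge p(\gamma)$ by (F1), and we conclude by taking the infimum over $z$.
\end{proof}

We now combine these lemmas with exponential tilting and an induction on $n$.

\begin{prop}\label{prop_bayes}
Let $(\rho,\sigma)$ be a dominated pair of states. Suppose that $a\ge1$ is such that
\begin{equation}\label{eq_anticonc}
\int\ind_I(-\log t)\,t^s\,\d\nu_n(t)\le\frac a{\sqrt n}\,Q_s^n
\end{equation}
for all $n\ge1$, all $0<s<1$ and all closed intervals $I$ of length $1$. Then, for all such $n$, $s$ and all $\gamma>0$,
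\begin{equation}\label{eq_bayes}
|E_n(\gamma)-E_n^\cl(\gamma)|\le\frac{10^5a}{\sqrt n}\,\gamma^sQ_s^n .
\end{equation}
\end{prop}

\begin{proof}
Exchanging $\rho$ and $\sigma$, and replacing $(\gamma,s)$ by $(1/\gamma,1-s)$, preserves both \eqref{eq_anticonc} and \eqref{eq_bayes}. So we fix $s\in(0,1/2]$, and write $Q=Q_s$ and $q_n=a/\sqrt n$.

\emph{Step 1: logarithmic variables.} All tensor powers of the pair are dominated. Let $m_n$ and $\tilde m_n$ be the images of $\nu_n$ and $\tilde\nu_n$ under $t\mapsto-\log t$, and let $\varphi(u)=\e^u/(1+\e^u)$. Define
\[
f_n(u)=p_n(\e^u)=(\varphi*m_n)(u),\qquad\tilde f_n(u)=\tilde p_n(\e^u)=(\varphi*\tilde m_n)(u),\qquad g_n=\tilde f_n-f_n\ge0 .
\]
By (F2), $m_{j+k}=m_j*m_k$. Lemma~\ref{lemm_tensor} then gives
\[
g_{j+k}\le2\big(\varphi*\tilde m_j*\tilde m_k-\varphi*m_j*m_k\big)=2\big(g_j*\tilde m_k+m_j*g_k\big).
\]
For a function or measure on $\rr$ with index $n$, a superscript $\sharp$ will denote multiplication by $Q^{-n}\e^{-su}$. This operation respects convolution, so
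\begin{equation}\label{eq_subadd}
g_{j+k}^\sharp\le2\big(g_j^\sharp*\tilde m_k^\sharp+m_j^\sharp*g_k^\sharp\big).
\end{equation}
Assumption \eqref{eq_anticonc} says that $m_n^\sharp(I)\le q_n$ for every unit interval $I$. Our aim is to bound
\[
\Gamma_n=\sup_u g_n^\sharp(u)
\]
by a multiple of $q_n$.

\emph{Step 2: first estimates.} By \eqref{eq_order} and Lemma~\ref{lemm_known}, $g_n\le f_n$. Since $\varphi(u)\le\e^{su}$, this gives $\Gamma_n\le1$. Also $\int\e^{-su}\varphi(u)\,\d u=\pi/\sin\pi s\ge1/s$. So \eqref{eq_order} and the second inequality of Lemma~\ref{lemm_known}, applied to the $n$-th tensor power, give
\begin{equation}\label{eq_sumrule}
\int_\rr g_n^\sharp(u)\,\d u\le\frac1{s(1-s)}-\frac1s\le2 .
\end{equation}
For $r>0$, cutting $\rr$ into unit intervals shows that
\[
\int\e^{-r|u-v|}\,\d m_n^\sharp(v)\le\frac{2q_n}{1-\e^{-r}} .
\]
We use this twice. Since $\e^{-su}\varphi'(u)\le\e^{-|u|/2}$, we get
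\begin{equation}\label{eq_derivative}
0\le f_n'(u)\le6q_n\e^{su}Q^n .
\end{equation}
Since $\e^{-su}\varphi(u)\le\e^{-s|u|}$ and $g_n\le f_n$, we get $\Gamma_n\le1002\,q_n$ whenever $s\ge1/500$.

\emph{Step 3: the induction for small $s$.} Let $K=500$ and $s\le1/K$, so that $\e^{sK}\le3$. By \eqref{eq_derivative},
\begin{equation}\label{eq_increment}
f_n(w)-f_n(u)\le18Kq_n\e^{su}Q^n\qquad\text{for }u\le w\le u+K .
\end{equation}
For $v\in[u,u+K]$ we have $\varphi(u+K-v)-\varphi(u-v)\ge\varphi(K/2)-\varphi(0)\ge1/4$. Hence
\[
\tilde m_n([u,u+K])\le4\big(\tilde f_n(u+K)-\tilde f_n(u)\big)\le4\big(f_n(u+K)-f_n(u)+g_n(u+K)\big),
\]
and \eqref{eq_increment} yields
\begin{equation}\label{eq_window}
\tilde m_n^\sharp([u,u+K])\le72Kq_n+12\,\Gamma_n\qquad\text{for all }u .
\end{equation}
The function $\tilde f_n$ is increasing, so $g_n(u)\le g_n(w)+f_n(w)-f_n(u)$ for $w\ge u$. Average this over $w\in[u,u+K]$ and use \eqref{eq_increment}:
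\begin{equation}\label{eq_average}
g_n^\sharp(u)\le18Kq_n+\frac3K\int_u^{u+K}g_n^\sharp(w)\,\d w .
\end{equation}
For $n\ge2$ put $j=\lfloor n/2\rfloor$ and $k=\lceil n/2\rceil$. By \eqref{eq_subadd}, Tonelli's theorem, \eqref{eq_sumrule} and \eqref{eq_window},
\begin{align*}
\int_u^{u+K}g_n^\sharp&\le2\Big(\sup_v\tilde m_k^\sharp([v,v+K])\int_\rr g_j^\sharp+\sup_vm_j^\sharp([v,v+K])\int_\rr g_k^\sharp\Big)\\
&\le4\big(72Kq_k+12\,\Gamma_k+Kq_j\big).
\end{align*}
Insert this in \eqref{eq_average}. Since $q_j\le2q_n$ and $q_k\le\sqrt2\,q_n$, we find
\[
\Gamma_n\le18Kq_n+864q_k+12q_j+\frac{144}K\,\Gamma_k\le11000\,q_n+0.3\,\Gamma_k .
\]
Now $k<n$, $\Gamma_1\le1\le q_1$ and $0.3\sqrt2<1/2$. By induction, $\Gamma_n\le22000\,q_n$ for all $n$.

\emph{Step 4: conclusion.} We have $\Gamma_n\le22000\,q_n$ for every $s\le1/2$. Lemma~\ref{lemm_rounding} and \eqref{eq_derivative} give
\[
|E_n(\gamma)-E_n^\cl(\gamma)|\le\big(4\Gamma_n+18q_n\log2\big)\gamma^sQ^n\le10^5q_n\gamma^sQ^n .\qedhere
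\]
\end{proof}

We can now finish the proof of Theorem~\ref{theo_copies}. We use the Kolmogorov--Rogozin inequality \cite[Chapter III]{Petrov}, which states the following. If each of $n$ independent real random variables falls in any closed interval of length $\ell$ with probability at most $1-\kappa$, then their sum falls in any such interval with probability at most $c_0/\sqrt{n\kappa}$, where $c_0$ is absolute.

By assumption there are $L,\ell,\kappa>0$ and two open intervals $I_1,I_2\subset[-L,L]$, at distance greater than $\ell$ from each other, such that
\begin{equation}\label{eq_nondeg}
\nu\{t:-\log t\in I_i\}>\kappa\qquad(i=1,2).
\end{equation}
By Jensen's inequality $Q_s\le1$. Hence the law of $-\log t$ under the probability measure $Q_s^{-1}t^s\,\d\nu(t)$ gives mass at least $\e^{-L}\kappa$ to each $I_i$. The Kolmogorov--Rogozin inequality and (F2) then give \eqref{eq_anticonc}, with a constant $a\ge1$ depending only on $L,\ell,\kappa$.

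Compress $\M$ by the support of $\rho+\sigma$, which changes none of the functions $E_n$. By weak convergence, the dominated pairs \eqref{eq_perturb} satisfy \eqref{eq_nondeg} for small $\eta$. They therefore satisfy \eqref{eq_bayes} with the same $a$. For fixed $n$, $s$ and $\gamma$, the quantities $E_n(\gamma)$, $E_n^\cl(\gamma)$ and $Q_s$ converge as $\eta\to0$. Thus \eqref{eq_bayes} holds for $(\rho,\sigma)$.

It remains to separate the two errors. Put $\gamma=1/\epsilon$ and $W=a\gamma^sQ_s^n/\sqrt n$. As $T$ is optimal for $\gamma$, we have $E_n(\gamma')\le E_n(\gamma)+(\gamma'-\gamma)\alpha(T)$ for all $\gamma'>0$. In particular
\[
E_n(2\gamma)-E_n(\gamma)\le\gamma\alpha(T)\le2\big(E_n(\gamma)-E_n(\gamma/2)\big).
\]
By \eqref{eq_bayes}, replacing $E_n$ by $E_n^\cl$ changes the two outer terms by at most an absolute constant times $W$. With $y=\gamma t$, they become the $\nu_n$-integrals of
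\[
\min(1,2y)-\min(1,y)\qquad\text{and}\qquad2\big(\min(1,y)-\min(1,y/2)\big).
\]
Each of these functions differs from $y\ind_{[0,1]}(y)$ by at most $\ind_{[1/2,2]}(y)$, and \eqref{eq_anticonc} gives $\nu_n\{1/2\le y\le2\}\le4W$. So $\gamma|\alpha(T)-\alpha_n^\cl(\epsilon)|$ is at most an absolute constant times $W$. The same is true of $|\beta(T)-\beta_n^\cl(\epsilon)|$, because
\[
\gamma\alpha(T)+\beta(T)=E_n(\gamma),\qquad\gamma\alpha_n^\cl(\epsilon)+\beta_n^\cl(\epsilon)=E_n^\cl(\gamma).
\]
This proves \eqref{eq_main}. Finally, for $s\le1/2$, \eqref{eq_anticonc} gives
\[
\gamma\alpha_n^\cl(\epsilon)=\int_{y\le1}y^{1-s}y^s\,\d\nu_n\le W\sum_{i\ge0}\e^{-i/2}\le3W .
\]
Since $W\le a\gamma^s/\sqrt n$, letting $s\to0$ gives \eqref{eq_main2}, after enlarging $C$. \qed

\begin{rema}
The factors need not be identical. Suppose that pairs of states $(\rho_i,\sigma_i)$ satisfy \eqref{eq_nondeg} with common constants $L,\ell,\kappa$. Then Theorem~\ref{theo_copies} holds for their tensor products, with $Q_s^n$ replaced by the product of the $n$ moments. The only change in the proof is that $\Gamma_n$ becomes a supremum over all products of $n$ dominated pairs satisfying \eqref{eq_nondeg}.
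\end{rema}

\section{Applications and comparison with earlier bounds}\label{sec_applications}

Recall the notation $\alpha_n^*(\delta)$, $D$, $V$ from \eqref{eq_expansion}. The following theorem extends Strassen's expansion to arbitrary von Neumann algebras, under the usual Berry--Esseen assumptions.

\begin{theo}\label{theo_third}
Let $\rho$, $\sigma$ be normal states on a von Neumann algebra, with $\int|\log t|^3\,\d\nu(t)<\infty$ and $V>0$. For every $\delta\in(0,1)$,
\[
-\log\alpha_n^*(\delta)=nD+\sqrt{nV}\,\Phi^{-1}(\delta)+\frac12\log n+O(1).
\]
The same expansion holds if only projections are allowed as tests.
\end{theo}

\begin{proof}
The assumptions imply that $\nu(\{0\})=0$ and that $\nu$ is not a point mass, so Theorem~\ref{theo_copies} applies. For $x\in\rr$ let $\epsilon(x)=\exp(-nD-x\sqrt{nV})$, and let $T_x$ be the Neyman--Pearson projection minimizing $\alpha+\epsilon(x)\beta$. By (F2) and the Berry--Esseen theorem \cite[Chapter V]{Petrov}, $\nu_n((\epsilon(x),\infty))=\Phi(x)+O(n^{-1/2})$ uniformly in $x$. So \eqref{eq_main2} gives a constant $C'$ such that
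\[
\alpha(T_x)\le\frac{C'\epsilon(x)}{\sqrt n},\qquad|\beta(T_x)-\Phi(x)|\le\frac{C'}{\sqrt n}
\]
for all $x$ and $n$. For large $n$ put $x_\pm=\Phi^{-1}\big(\delta\pm(C'+1)/\sqrt n\big)$. Then $\beta(T_{x_-})\le\delta$, and so $\alpha_n^*(\delta)\le\alpha(T_{x_-})\le C'\epsilon(x_-)/\sqrt n$. Conversely, if a test $T$ has $\beta(T)\le\delta$, the optimality of $T_{x_+}$ gives
\[
\alpha(T)\ge\alpha(T_{x_+})+\epsilon(x_+)\big(\beta(T_{x_+})-\beta(T)\big)\ge\frac{\epsilon(x_+)}{\sqrt n}.
\]
Since $x_\pm=\Phi^{-1}(\delta)+O(n^{-1/2})$, the result follows.
\end{proof}

For matrices, the assumptions say that the support of $\sigma$ is contained in that of $\rho$ and that $V>0$. The substance of the theorem is the existence part; the optimality part could also be derived from the known inequality $p\le E$. The theorem shows in turn that the order $\epsilon/\sqrt n$ in \eqref{eq_main2} cannot be improved.

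\smallskip
Let us compare Theorem~\ref{theo_oneshot} with earlier one-shot bounds. Its bound on $\beta$ is strictly smaller than the one in \eqref{eq_keli} unless both vanish. In the presence of minimal projections this gain may require a randomized test, as the case $\M=\cc$ shows. The gain occurs for noncommuting states too, and is attained there. Let $\sigma$ be the vector state of a unit vector $\psi\in\cc^d$, and let $\rho$ have an invertible density $A$. The inequality $|\psi\rangle\langle\psi|\le\langle\psi,A^{-1}\psi\rangle A$ shows that every test satisfies
\begin{equation}\label{eq_pure}
1-\beta(T)\le\alpha(T)\int t^{-1}\,\d\nu(t).
\end{equation}
If $\nu$ lives on $[\epsilon,\infty)$, Theorem~\ref{theo_oneshot} therefore gives the exact optimum. Every finitely supported probability measure on $(0,\infty)$ arises in this way. If the points of its support have sum less than $1$, one can make $\rho$ a state by adding an eigenvector orthogonal to $\psi$. For example, if $\nu=\frac12\delta_{2\epsilon}+\frac12\delta_{4\epsilon}$, the optimum at level $\alpha\le\epsilon$ is $\beta=5/8$. Here \eqref{eq_keli} gives $1$, and the rescaled classical errors of \cite{CL} give $(1+\theta)/2\theta>1$. On the other hand, the bounds of \cite{CL} can be the better ones when $\nu$ has much of its mass far below $\epsilon$.

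The same example shows that Theorem~\ref{theo_copies} really uses the product structure, and not only the fact that $\nu_n$ is spread out. Let $\nu$ be uniform on the $N$ points $\epsilon\e^i$ with $-k\le i<N-k$. Every unit interval for $\log t$ then has mass at most $2/N$. By \eqref{eq_pure}, $\alpha(T)\le C\epsilon/N$ forces $1-\beta(T)\le2C\e^k/N^2$, whereas $1-\beta^\cl(\epsilon)=(k+1)/N$. Thus $\beta(T)\ge\beta^\cl(\epsilon)+k/N$ for large $N$, and $k$ is arbitrary. So there is no one-shot version of \eqref{eq_main2} with a universal constant and with $1/\sqrt n$ replaced by the concentration of $\log t$.

Finally, $\inf_s\epsilon^{-s}Q_s^n$ is the Chernoff bound \cite{JOPS} on $\epsilon^{-1}\alpha(T)+\beta(T)$. When $s$ stays away from $0$ and $1$, the bound in \eqref{eq_main} has the order that already follows from $E\le2p$. The new feature is its uniformity as $s$ tends to $0$ or $1$, which covers the moderate deviation and central limit regimes. We have not tried to optimize $C$, and our argument does not identify the $O(1)$ term in Theorem~\ref{theo_third}.

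\end{document}
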